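# Horseshoes around a black hole with a thin disk of arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive black holes in galactic nuclei are often surrounded by disks, and numerical work indicates that orbits crossing such a disk can be chaotic. We prove this for the exact superposition of a Schwarzschild black hole and a homogeneous thin disk, and for its Newtonian limit, with no restriction on the density. In the Newtonian case there is a Smale horseshoe at every negative energy, provided the axial angular momentum is small. In the relativistic case there is one for almost every energy and angular momentum in a band along the whole family of unstable circular orbits, arbitrarily close to the plane of the disk. For a weak field we also prove that relativistic chaos does not require disk crossings.

PACS: 04.20.Jb, 95.10.Fh, 05.45.-a

---

Most massive galaxies appear to contain a central black hole [1], often with a disk around it. Exact static solutions containing both objects are known [2]. Saa and Venegeroles [3] studied the simplest one, in which the disk is infinite and its associated Newtonian density is constant. Their numerical Poincaré sections show bounded chaotic motion in the Newtonian limit, and also around a black hole in the pseudo-uniform field from which each half of the solution is built (see also [4]). Later numerical work covered many other disks and rings [5].

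Analytical results have been perturbative. Melnikov's method has been applied to several weak deformations of the Schwarzschild metric [6]. For a Schwarzschild hole with a disk, the closest work is that of Polcar and Semerák [7], who use a light disk, replace the hole by a pseudo-Newtonian potential, and evaluate the Melnikov integral numerically. In the opposite direction, orbits near a thin disk have an approximate third integral, the vertical adiabatic action [8]. Chaos has been proved for some Kepler billiards at high or positive energy [9], but those contain no disk field. We know of no proof of chaos for either system of [3].

Here we give such proofs for every black-hole mass $M>0$ and every density parameter $\alpha>0$ (Theorems 1 and 2). In particular, the third integral of [8] cannot be completed to an exact analytic one, however close to the disk the motion stays. Theorem 3 treats the pseudo-uniform field.

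We use cylindrical coordinates $(r,\theta,z)$, with the disk at $z=0$. Fix the energy and the axial angular momentum $L$, and record $(r,\dot r)$ at each transversal crossing of the disk. Upward and downward crossings are identified by reflection. The map $P$ from one crossing to the next preserves area. It is analytic in the point and the parameters, since it follows an analytic flow up to a transversal intersection.

A *horseshoe* is a compact hyperbolic set on which an iterate of $P$ is conjugate to the full shift on two symbols. It gives positive topological entropy, persists under $C^1$-small perturbations, and excludes a nonconstant analytic first integral [10]. We quote two results on smooth surface diffeomorphisms. Both involve only the map near the invariant set concerned.

* **(K)** Every neighborhood of a compact invariant set of positive topological entropy contains a horseshoe [11].
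* **(BW)** If the stable and unstable curves of a hyperbolic fixed point cross topologically, possibly tangentially, then every neighborhood of the closure of that homoclinic orbit contains a compact invariant set of positive entropy [12].

One identity will serve in both limits. Consider a Hamiltonian $\frac12(\dot x^2+\dot y^2)+V(x)+U(x,y)$ with time $s$, where $U$ is even in $y$, $U(x,0)=0$, and $G(x)=U_y(x,0^+)>0$. Put

$$
e=\tfrac12\dot y^2+U,\qquad J=\frac{e^{3/2}}{G},\qquad \kappa=\frac{G'}{G},\qquad \chi=\frac{\kappa\dot x\,y\dot y}{2e}. \tag{1}
$$

Up to a constant factor, $J$ is the action of [8]. From $\dot e=U_x\dot x$ and $d(y\dot y)/ds=\dot y^2-yU_y$ we obtain

$$
\frac{d}{ds}(\ln J+\chi)=\frac{\dot x}{2e}\left[3U_x-2\kappa U-\kappa yU_y\right]+\frac{y\dot y}{2}\frac{d}{ds}\frac{\kappa\dot x}{e}. \tag{2}
$$

The bracket vanishes when $U=G|y|$. Near $y=0$ we have $|\dot e|\le Ce$, so $e$ cannot reach zero in finite time. Crossings are therefore transversal and do not accumulate. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

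We begin with the Newtonian system,

$$
H=\frac{\dot r^2+\dot z^2}{2}+\frac{L^2}{2r^2}-\frac{M}{\sqrt{r^2+z^2}}+\alpha|z|. \tag{3}
$$

**Theorem 1.** *For every $M>0$, $\alpha>0$ and $H<0$ there is $L_0>0$ such that $P$ has a horseshoe of bounded, collision-free orbits whenever $|L|<L_0$.*

The mechanism is a scattering followed by a strong twist, as in the Sitnikov problem [10]. The scattering occurs where the regularized vertical force vanishes, which recalls Mather's billiards with a flat point [13].

*Proof.* Take $L=0$ first. The motion lies in a vertical plane with Cartesian coordinates $(X,z)$. Levi-Civita's substitution $X+iz=(M/|H|)(u+iy)^2$, with $dt$ proportional to $(u^2+y^2)\,ds$, gives

$$
\tfrac12(\dot u^2+\dot y^2+u^2+y^2)+\beta(u^2+y^2)|uy|=\tfrac12,\qquad \beta=\frac{\alpha M}{H^2}. \tag{4}
$$

The disk is $uy=0$. For $u>0$ we apply (1) with $x=u$, $U=\frac12y^2+\beta u(u^2+y^2)|y|$ and $G=\beta u^3$.

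Start at $u=0$ with $\dot u>0$ and $(\dot y,y)=\beta(\varepsilon^4A,\varepsilon^5B)$. Since $\ddot u\le-u$, the orbit returns to $u=0$ within time $\pi$. Let $Q(A,B)$ be the arrival data, scaled in the same way, and let $n$ be the number of zeros of $y$ on the way. The symmetry $u\to-u$ allows us to iterate $Q$.

*(i) The limit equation.* Put $s=\varepsilon\tau$ and $y=\beta\varepsilon^5Y$. As $\varepsilon\to0$, we have $u/\varepsilon\to\tau$, and $Y$ tends to the solution of

$$
Y''=-\tau^3\,\mathrm{sgn}\,Y,\qquad Y'(0)=A,\quad Y(0)=B. \tag{5}
$$

For (5), $e=\frac12Y'^2+\tau^3|Y|$ is nondecreasing and $e/\tau^3$ is nonincreasing. Thus nonzero data stay nonzero in either direction of time, and all zeros are simple. The convergence is therefore uniform for bounded $\tau$ and compact sets of nonzero data.

Since $e=O(\tau^3)$, the right side of (2) for this equation is $O(\tau^{-7/2})$, and $\chi=O(\tau^{-5/2})$. Hence

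$$
j(A,B)=\lim_{\tau\to\infty}\frac{\sqrt{2e}}{\tau}
$$

exists and is positive and continuous for $(A,B)\ne0$. The symmetries of (5) give $j(-A,-B)=j(A,B)$ and $j(\lambda^4A,\lambda^5B)=\lambda^3j(A,B)$ for $\lambda>0$.

We claim that

$$
j(1,b)>j(1,-b)\quad\text{for small } b>0. \tag{6}
$$

Suppose that $Y$ vanishes at $\tau=a$ with speed $wa^4$, and next at $\tau=qa$ with speed $\tilde w(qa)^4$. Integrating (5) gives

$$
20w=q^4+q^3+q^2+q-4,\qquad 20\tilde w=4-q^{-1}-q^{-2}-q^{-3}-q^{-4}. \tag{7}
$$

Both expressions increase with $q>1$. A larger $w$ at one zero therefore gives larger values of $q$ and $w$ at all later zeros.

The solutions with data $(1,\pm b)$ equal $\pm b+\tau-\tau^5/20+O(b^4)$ up to their zeros

$$
a_\pm=20^{1/4}\pm b/4+O(b^2),
$$

where $w_\pm=\frac14-a_\pm^{-4}+O(b^4)$. Thus $a_+>a_-$ and $w_+>w_-$. Since $j$ is the limit of $wa^3$ along the zeros, $j(1,b)/j(1,-b)\ge(a_+/a_-)^3>1$. This proves (6).

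*(ii) One passage.* Write $j_\pm(A,B)=j(\pm A,B)$. We show that, uniformly on compact sets of nonzero data,

$$
j_-\circ Q\to j_+,\qquad \varepsilon^3n\to\frac{\pi}{4j_+}\qquad(\varepsilon\to0). \tag{8}
$$

Fix a large $T$. For small $\varepsilon$, the value of $J/\varepsilon^9$ at $u=T\varepsilon$ lies in a compact subset of $(0,\infty)$ independent of $T$. As long as $u\ge T\varepsilon$ and $J$ stays within a factor 2 of that value,

$$
e\le C\varepsilon^6u^2,\qquad |y|\le C\varepsilon^6/u,\qquad \frac{|y\dot y|}{e}\le\frac{C\varepsilon^3}{u^2},\qquad \frac{|\dot e|}{e}\le\frac{3|\dot u|}{u}.
$$

The bracket in (2) equals $-6y^2/u-12\beta|y|^3$. So the right side of (2) is $O(\varepsilon^3u^{-4})$, and $\chi=O(\varepsilon^3u^{-3})$. Also $\dot u^2=1-u^2-2e$, so $|\dot u|\ge\frac12$ when $u\le\frac12$.

Integration shows that $\ln J$ changes by $O(T^{-3})$. The assumed bound on $J$ therefore holds until the orbit returns to $u=T\varepsilon$. The remaining piece is described by (5) with time reversed, which changes the sign of $A$. Letting $\varepsilon\to0$ and then $T\to\infty$ gives the first limit in (8).

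Between consecutive zeros of $y$, the quantity $\dot y/\sqrt{2e}$ changes by $\pm2$. Differentiating it gives

$$
2n=\int_{u\ge T\varepsilon}\frac{|U_y|}{\sqrt{2e}}\,ds+O(|\ln\varepsilon|).
$$

In the same double limit, $|U_y|/(\beta u^3)\to1$, $\sqrt{2e}/(\beta\varepsilon^3u)\to j_+$ and $u\to\sin s$. This gives the second limit.

*(iii) The horseshoe.* Fix $b$ as in (6), and define $\rho>0$ by $j(1,b)/j(1,-b)=\exp(4\rho)$. Let

$$
\mathcal C=\{(\lambda^4t,\lambda^5b):|t|\le1,\ \lambda>0\},\qquad \mathcal R=\mathcal C\cap\{|\ln j_+|\le\rho\}.
$$

On the two edges of the sector $\mathcal C$ we have $\ln(j_+/j_-)=\pm4\rho$. The set $\mathcal R$ is compact and avoids the collision line $B=0$. Call a path in $\mathcal R$ *full* if $\ln j_+$ equals $\rho$ at one end and $-\rho$ at the other.

Take $\varepsilon$ small. By (8), the image of any full path lies in $|\ln j_-|\le2\rho$. The values of $n$ at its two ends differ by at least $c\varepsilon^{-3}$. The angle swept by $(\dot y,y)$ during a passage is $\pi n+O(1)$, so the image winds many times around the origin.

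The image therefore crosses both $\mathcal C$ and $-\mathcal C$ from edge to edge. Along each crossing, $\ln j_+$ runs between a value $\ge2\rho$ and a value $\le-2\rho$.

Define the disjoint compact sets $K_\pm=\mathcal R\cap Q^{-1}(\pm\mathcal R)$, and put $F=\pm Q$ on $K_\pm$. We have shown that every full path has a subpath in $K_+$ and a subpath in $K_-$, each mapped by $F$ onto a full path. By induction and compactness, every infinite sequence of signs is the itinerary of an orbit of $F$. This is the argument of [14].

The points $\pm(A,B)$ represent the same point of the Poincaré section. On $K_\pm$ we have $F=P^{n+1}$, with $n$ bounded and locally constant. Hence $P$ has a compact invariant set of positive entropy that avoids collisions, and (K) gives a horseshoe.

Away from collisions, $P$ is analytic in $L$ also at $L=0$, as one sees by following the three-dimensional Cartesian flow. The horseshoe therefore persists for small $|L|$. ∎

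We turn to the relativistic system, in units with $M=1$. The metric of [3] is

$$
-e^\nu dt^2+e^{\omega-\nu}(dr^2+dz^2)+r^2e^{-\nu}d\theta^2,
$$

where, with $R_{1,2}=\sqrt{r^2+(z\mp1)^2}$,

$$
\nu=\alpha|z|+\ln\frac{R_1+R_2-2}{R_1+R_2+2},\qquad
\omega=-\frac{\alpha^2r^2}{4}+\ln\frac{(R_1+R_2)^2-4}{4R_1R_2}+\alpha|R_2-R_1|. \tag{9}
$$

After a change of time parameter, timelike geodesics of energy $E$ obey

$$
\ddot r=\tfrac12N_r,\qquad \ddot z=\tfrac12N_z,\qquad \dot r^2+\dot z^2=N, \tag{10}
$$

$$
N=e^{\omega-\nu}W,\qquad W=E^2e^{-\nu}-1-\frac{L^2e^\nu}{r^2}.
$$

Let $N_0(r)=N(r,0)$. We use (1) with $(x,y)=(r,z)$ and $U=(N_0-N)/2$, so that $\dot r^2=N_0-2e$.

On the disk the Schwarzschild radial coordinate is $R=1+\sqrt{1+r^2}$, and

$$
G=\frac\alpha2e^{\omega-\nu}\left[\frac{R-3}{R-1}W+E^2e^{-\nu}+\frac{L^2e^\nu}{r^2}\right].
$$

This is positive wherever $R>3$ and $W\ge0$. Moreover $W(r,0)$ does not depend on $\alpha$, so the unstable circular orbits are those of the Schwarzschild metric:

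$$
L^2=\frac{R_c^2}{R_c-3},\qquad E_c^2=\frac{(R_c-2)^2}{R_c(R_c-3)},\qquad 3<R_c<6. \tag{11}
$$

We take $L>\sqrt{12}$ as their parameter. For $L<4$ we have $E_c<1$, and there is an equatorial homoclinic orbit with apocenter $R_a=2R_c/(R_c-4)$. For $L\ge4$ we set $R_a=\infty$.

**Theorem 2.** *For every $\alpha>0$ there are a positive continuous function $D$ and a closed, nowhere dense subset $\mathcal Z$ of measure zero in the band*

$$
\mathcal U=\{(E,L):L>\sqrt{12},\ E_c(L)<E<E_c(L)+D(L)\}
$$

*such that $P$ has a horseshoe of bounded geodesics for every $(E,L)\in\mathcal U\setminus\mathcal Z$. For fixed $L<4$, these geodesics can be chosen in $|z|=O(E-E_c)$ and $R_c-o(1)\le R\le R_a+o(1)$ as $E\to E_c$.*

For $L<4$ the chaotic orbits thus stay outside the photon orbit, where the counterrotating disk of [3] is subluminal.

Near the disk the vertical oscillation is very fast, and one expects the separatrices to split by an exponentially small amount. We do not compute this splitting. We detect it on orbits that travel far from the hole, and carry the conclusion back by analyticity in $(E,L)$. Continuation in a parameter is used similarly in [10], and the equal-area argument below goes back to Conley and McGehee [15].

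*Proof.* Estimates are uniform on compact intervals of $L$, and $D$ is taken small enough for them to hold.

*(i) A hyperbolic orbit and its unstable manifold.* For $E$ slightly above $E_c$, the function $N_0$ has a nondegenerate positive minimum at a point $r_c$:

$$
N_0=\delta^2+\lambda^2(r-r_c)^2+O(|r-r_c|^3).
$$

Here $\delta^2$ is comparable to $E-E_c$, and $(\delta^2,L)$ are analytic coordinates for the parameters.

An arc leaving the disk with small vertical speed $v$ returns after a time $2v/G+O(v^2)$. This time is analytic up to $v=0$, by the implicit function theorem applied to $z(s)/s=0$. In the variables $\xi=(r-r_c)/\delta$ and $p=\dot r/\delta$, it follows that

$$
P(\xi,p)=(\xi,p)+\frac{2\delta}{G(r_c)}\sqrt{1+\lambda^2\xi^2-p^2}\;(p,\lambda^2\xi)+O(\delta^2). \tag{12}
$$

The map is analytic in $(\xi,p,\delta)$ on a fixed neighborhood of the origin.

Dividing $P-\mathrm{id}$ by $\delta$ and using the implicit function theorem, we find a locally unique fixed point at distance $O(\delta)$ from the origin. Its multipliers are $1\pm\mu\delta+O(\delta^2)$, with $\mu=2\lambda/G(r_c)$. The point and its local invariant curves depend analytically on $(E,L)\in\mathcal U$.

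The corresponding periodic orbit $\mathcal O$ is invariant under reflection and time reversal. Its action satisfies

$$
I=\oint(\dot r\,dr+\dot z\,dz)\ge c\delta^3. \tag{13}
$$

Let $a_\pm=\lambda\xi\pm p$, measured from the fixed point. In a small square of fixed size, (12) changes $a_\pm$ by $\pm\mu\delta a_\pm$, with an error at most $\mu\delta(|a_+|+|a_-|)/10$. The cone $|a_-|\le a_+/2$ is therefore preserved, and $a_+$ grows geometrically in it.

Let $\mathcal W$ be the branch of the unstable manifold of $\mathcal O$ that starts in this cone. Each of its orbits reaches a point where

$$
r-r_c\ge c\delta,\qquad \dot r\ge c\delta,\qquad e\le C\delta^2.
$$

From there on, $|de/dr|\le Ce$ keeps $e\le C\delta^2$ over bounded ranges of $r$. For $r-r_c$ small we then have $\ddot r=\frac12N_0'+O(\delta^2)>0$. Farther out, $\dot r^2=N_0-2e$ stays positive until $N_0=O(\delta^2)$.

Choose a radius $r_s(L)$, continuous in $L$, strictly between the circular orbit and the apocenter. For small $\delta$, every orbit of $\mathcal W$ crosses $r=r_s$ transversally, with $J\le C\delta^3$. The first crossings trace a simple closed curve $\Gamma$ in the $(z,\dot z)$ plane, symmetric about the origin.

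This curve encloses area $I$, by the Poincaré–Cartan integral invariant. The invariant holds across the disk because the momenta are continuous there.

*(ii) Every orbit of $\mathcal W$ returns to $r_s$.* For $L<4$ and small $\delta$ this is immediate. Indeed $e=O(\delta^2)$ over bounded times, so the orbits follow the equatorial homoclinic loop.

For $L$ near 4 or larger we take $r_s$ large, which is possible because $R_a\to\infty$ as $L\to4$ from below. We show that every nonequatorial orbit crossing $r_s$ outwards comes back.

For large $r$, the condition $W\ge0$ bounds $|z|$. For $z\ge0$, put $X=E^2e^{-\alpha z}$, which is at least $\frac12$ there. Then

$$
\omega-\nu=-\frac{\alpha^2r^2}{4}-\alpha z+\frac{2(1+\alpha z)}{r}+O(r^{-2}),\qquad
W=X\left(1+\frac2r\right)-1+O(r^{-2}). \tag{14}
$$

The remainders are analytic in $(1/r,z)$ and may be differentiated. Thus $W_r$, $W_z$ and $(\omega-\nu)_{rz}$ are negative, and

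$$
WW_{rz}-W_rW_z=-\frac{2\alpha X}{r^2}\left[1+O(1/r)\right]<0.
$$

Define $k=-\frac12\partial_r\ln N$ and $g=-\frac12\partial_{|z|}\ln N$, and let $k_0=k(r,0)$. For $r\ge r_s$ these formulas give

$$
k\ge k_0\ge cr,\qquad g\ge c,\qquad k\le Crg. \tag{15}
$$

They also give $\ddot r<0$. Once $\dot r$ vanishes, the orbit must therefore return to $r_s$ transversally.

Suppose instead that $\dot r>0$ forever. Since $\ddot r\le-c$ on bounded ranges of $r$, we have $r\to\infty$, which forces $E\ge1$. Let $\psi$ be the angle between the velocity and the $r$ direction. Equation (10) gives

$$
d\psi=k\,dz-g\,\mathrm{sgn}(z)\,dr. \tag{16}
$$

First, the orbit must cross the disk infinitely often. Otherwise, say, $z>0$ for all large $r$, and $q=dz/dr$ satisfies

$$
dq/dr=(1+q^2)(kq-g).
$$

Take $C$ as in (15). If $q\le1/(2Cr)$ at some large $r$, then $dq/dr\le-c/2$. The inequality for $q$ then persists, and $z$ reaches zero. If instead $q>1/(2Cr)$ for all large $r$, then $z$ is unbounded. Both conclusions are impossible.

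Next, let $v=\dot r/\sqrt{N_0}$, and let $\ell$ be Euclidean arc length in the $(r,z)$ plane. Then

$$
\frac{dv}{d\ell}=-\sqrt{N/N_0}\,(k-k_0\cos^2\psi)\le-\sqrt{N/N_0}\;k\sin^2\psi. \tag{17}
$$

At a crossing, $v=\cos\psi$. Hence $|\sin\psi|\ge\sigma>0$ at all crossings after the first.

Since $E\ge1$, we have $W(r,0)\ge1/r$. In a strip $|z|\le c/r$ we therefore have $N\ge N_0/4$ and $k+g\le Cr$. By (16), each crossing is followed by an arc of length $c\sigma/r$ inside this strip on which $|\sin\psi|\ge\sigma/2$. By (17), $v$ drops by at least $c\sigma^3$ on each such arc. This contradicts $v>0$.

*(iii) Either the separatrices coincide or there is a horseshoe.* Let $\Gamma'$ be the curve traced by $\mathcal W$ on its first return to $r_s$. By time reversal, the outer stable branch of $\mathcal O$ meets the same inward section in

$$
\bar\Gamma=\{(z,-\dot z):(z,\dot z)\in\Gamma\}.
$$

Both curves are simple, closed and centrally symmetric, and both enclose area $I$. Both surround the origin, by Brouwer's theorem applied to the symmetry. So either they coincide, or $\Gamma'$ has points on both sides of $\bar\Gamma$.

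Near a common point, follow the orbits to a later crossing of the disk. In this chart the two curves are iterates of local invariant curves of $P$. They are regular analytic arcs that depend analytically on $(E,L)$.

A common point is thus either isolated or interior to a common arc. Points of the second kind form an open and closed subset of $\bar\Gamma$. If $\Gamma'\ne\bar\Gamma$, there are consequently finitely many intersections, and at least one is a topological crossing.

Results (BW) and (K) then give a horseshoe near the homoclinic orbit. For $L<4$, the estimate $e=O(\delta^2)$ places it where the theorem states.

Let $\mathcal Z$ be the set of parameters for which $\Gamma'=\bar\Gamma$. Near any given parameter value, choose a common point. In its chart write $\bar\Gamma$ as $f(\cdot\,;E,L)=0$, and parametrize $\Gamma'$ by $\gamma(t;E,L)$, with $f$ and $\gamma$ analytic.

The curves coincide exactly when $f\circ\gamma$ vanishes identically in $t$. Hence $\mathcal Z$ is locally the common zero set of analytic functions, namely the Taylor coefficients in $t$. Since $\mathcal U$ is connected, either $\mathcal Z=\mathcal U$, or $\mathcal Z$ is closed, nowhere dense and of measure zero.

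*(iv) The separatrices do not always coincide.* Fix $L>4$, so that $E_c>1$, and let $\delta\to0$. There is a fixed strip $|z|\le z_0$, $r\ge r_s$, in which $W\ge c$. By (14), in this strip $k$ is comparable to $r$, and $k_r$ is bounded. Also $g$ and its derivatives on either side of the disk are bounded.

Since $U=\frac12N_0\left[1-\exp\left(-2\int_0^{|z|}g\,dz'\right)\right]$, we can write $U=G|z|h(r,|z|)$, where

$$
G=N_0\,g(r,0),\qquad h=1+O(z),\qquad h_r=O(z),\qquad h_z=O(1).
$$

In addition, $\kappa=O(r)$ and $\kappa'=O(1)$.

Put $n_0=\sqrt{N_0}$ and $\eta=\sqrt{e/N_0}$. Then $\eta$ is comparable to $(J/n_0)^{1/3}$. While $\eta$ is small, $\dot r$ is comparable to $n_0$, and

$$
|z|\le C\eta^2,\qquad |\dot z|\le C\eta n_0,\qquad |\ddot r|\le CrN_0,\qquad |\dot e|\le Crn_0e.
$$

The bracket in (2) equals $3G|z|h_r-\kappa Gz^2h_{|z|}=O(re\eta^2)$. Therefore

$$
\left|\frac{d}{dr}(\ln J+\chi)\right|\le Cr^2\eta,\qquad |\chi|\le Cr\eta. \tag{18}
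$$

Define $r_*$ by $n_0(r_*)=\delta^3r_*^6$. Then $r_*\to\infty$ as $\delta\to0$.

On $\mathcal W$ we have $J\le C_0\delta^3$ at $r_s$. As long as $J\le2C_0\delta^3$ and $r\le r_*$, we have $\eta\le C\delta n_0^{-1/3}\le Cr_*^{-2}$. Since $(n_0^{-1/3})'\ge cr\,n_0^{-1/3}$,

$$
\int r^2\eta\,dr\le Cr_*\,\delta\,n_0(r_*)^{-1/3}=C/r_*.
$$

By (18), the bound on $J$ cannot fail. So **every** orbit of $\mathcal W$ reaches $r_*$ moving outwards, with

$$
|z|\le Cr_*^{-4},\qquad |\psi|\le Cr_*^{-2}. \tag{19}
$$

Set $\Delta=r_*^{-1/2}$. Suppose that all these orbits crossed $r=r_*+\Delta$ with $\dot r>0$. They would trace a simple closed curve of area $I$ inside the rectangle $|z|\le C$, $|\dot z|\le n_0(r_*+\Delta)$. But (15) gives

$$
n_0(r_*+\Delta)\le\delta^3r_*^6\exp(-c\sqrt{r_*})=o(\delta^3),
$$

contrary to (13). Hence some orbit of $\mathcal W$ turns back in $r_*\le r\le r_*+\Delta$.

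Now assume $\Gamma'=\bar\Gamma$. The returning part of this orbit is then the time reverse of an orbit of $\mathcal W$. By (19), it has $|z|\le Cr_*^{-4}$ when it comes back to $r_*$. We show that such a narrow turn is impossible.

Put $\Theta(r,z)=\int_0^zk(r,z')\,dz'$. Equation (16) becomes

$$
d(\psi-\Theta)=-(g\,\mathrm{sgn}\,z+\Theta_r)\,dr. \tag{20}
$$

The coefficient on the right is bounded in the strip. The total variation of $r$ between the two visits to $r_*$ is at most $2\Delta$. Thus $|\psi-\Theta|\le C\Delta$ while the orbit stays in the strip.

Since $\cos\psi$ changes sign only once, $|\psi|<3\pi/2$. Together with $|\Theta|\ge cr|z|$, this gives $|z|\le C/r_*$, so the orbit never leaves the strip.

At the second visit to $r_*$ we have $\Theta=O(r_*^{-3})$, and hence $\psi=O(\Delta)$. But the orbit is then moving inwards, so $\cos\psi<0$. This contradiction shows that $\mathcal Z\ne\mathcal U$. ∎

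Although the proof visits the far region, its conclusion does not require an infinite disk. Replace $\alpha|z|$ in $\nu$ by the potential of a uniform disk of the same density and radius $b$. Up to a constant, the difference is harmonic and is $O(1/b)$, with all derivatives, on compact sets.

The field equations $\omega_r=\frac r2(\nu_r^2-\nu_z^2)$ and $\omega_z=r\nu_r\nu_z$ give the same convergence for $\omega$ on each side of the disk. Additive constants only rescale $E$, $L$ and time. Each horseshoe of Theorem 2 therefore persists for all sufficiently large finite disks, whose spacetimes are asymptotically flat.

We next consider the effect that [3] identified as purely relativistic. Removing the absolute values from (9) gives a black hole in a pseudo-uniform field, with no disk. Its Newtonian limit is the integrable Stark problem.

**Theorem 3.** *Let $4<R_c<6$, $E=E_c$ and $0<|L|<\Lambda=R_c/\sqrt{R_c-3}$. For all sufficiently small $\alpha\ne0$, the reduced geodesic flow in the pseudo-uniform field has a transverse homoclinic orbit, and hence a horseshoe.*

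*Proof.* Put $r=\sqrt{R(R-2)}\sin\vartheta$, $z=(R-1)\cos\vartheta$ and $\varpi=2\alpha\cos\vartheta-\alpha^2r^2/4$. Up to a change of time, the geodesics form the zero level of

$$
\mathcal K=\frac12\left[R(R-2)p_R^2+p_\vartheta^2+\frac{L^2e^\varpi}{\sin^2\vartheta}-\frac{E^2R^3e^{\varpi-2\alpha z}}{R-2}+R^2e^{\varpi-\alpha z}\right].
$$

Expanding gives $\mathcal K=\mathcal K_R+\mathcal K_\vartheta+\alpha\mathcal K_1+O(\alpha^2)$. The first two terms are the separated Schwarzschild Hamiltonians, and

$$
\mathcal K_1=\cos\vartheta\left[\frac{L^2}{\sin^2\vartheta}+\frac{\Phi(R)}{2}\right],\qquad \Phi=(2E^2-1)R^3+3R^2.
$$

The unperturbed homoclinic orbits have $\mathcal K_\vartheta=\Lambda^2/2$ and $\cos\vartheta=m\cos(\phi-\phi_0)$. Here $\phi=\Lambda s$ is the orbital angle and $m=\sqrt{1-L^2/\Lambda^2}>0$. With primes denoting $d/d\phi$, the radial equation is

$$
\Lambda^2R'^2=(E^2-1)R^4+2R^3-\Lambda^2R(R-2).
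$$

Its homoclinic solution is $R=R_c+\varrho$, where

$$
\varrho(\phi)=\frac{R_c(6-R_c)}{\cosh\left(\phi\sqrt{6/R_c-1}\right)+R_c-5}. \tag{21}
$$

Differentiating the radial equation gives $\Phi=R^3+\Lambda^2(R''+R-1)$. Since $\int(\varrho''+\varrho)\cos\phi\,d\phi=0$, an integration by parts reduces the Melnikov function to

$$
\int_{-\infty}^{\infty}\{\mathcal K_R,\mathcal K_1\}\,ds=\frac m2\sin\phi_0\int_{-\infty}^{\infty}\left(3R_c^2\varrho+3R_c\varrho^2+\varrho^3\right)\cos\phi\,d\phi. \tag{22}
$$

Write $R_c-5=\cos\zeta$, with $0<\zeta<\pi$. The standard integral

$$
\int_{-\infty}^{\infty}\frac{\cos(tx)\,dx}{\cosh x+\cos\zeta}=\frac{2\pi\sinh(\zeta t)}{\sin\zeta\,\sinh(\pi t)}
$$

shows that $\varrho$ has a strictly positive Fourier transform. By convolution, so do $\varrho^2$ and $\varrho^3$. The last integral in (22) is thus positive, and the zeros in $\phi_0$ are simple.

For a saddle loop weakly coupled to an oscillator of nonzero frequency, simple zeros of this function imply transverse homoclinic orbits on the given energy level [16]. ∎

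We close with the limits of these results. They establish invariant chaotic sets, but not that chaotic orbits fill a positive area of the section. We have not estimated $L_0$, $D$, or the admissible $\alpha$ in Theorem 3, so the particular parameter values plotted in [3] are not certified. We also do not know whether $\mathcal Z$ is empty.

As in [3], the particle crosses the disk without colliding with its matter. The horseshoes survive any deterministic deflection that preserves the energy and $L$ and is sufficiently small in the $C^1$ sense. Random or dissipative encounters would need a separate analysis.

---

[1] J. Kormendy and L. C. Ho, Annu. Rev. Astron. Astrophys. **51**, 511 (2013).

[2] J. P. S. Lemos and P. S. Letelier, Phys. Rev. D **49**, 5135 (1994).

[3] A. Saa and R. Venegeroles, Phys. Lett. A **259**, 201 (1999), gr-qc/9906028.

[4] W. M. Vieira and P. S. Letelier, Phys. Lett. A **228**, 22 (1997).

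[5] C. Hunter, Ann. N.Y. Acad. Sci. **1045**, 120 (2005); O. Semerák and P. Suková, arXiv:1211.4106; L. Polcar, P. Suková and O. Semerák, arXiv:1905.07646.

[6] L. Bombelli and E. Calzetta, Class. Quantum Grav. **9**, 2573 (1992); R. Moeckel, Commun. Math. Phys. **150**, 415 (1992); P. S. Letelier and W. M. Vieira, gr-qc/9706025; I. Bizyaev, arXiv:2411.12411.

[7] L. Polcar and O. Semerák, Phys. Rev. D **100**, 103013 (2019), arXiv:1911.09790.

[8] R. S. S. Vieira and J. Ramos-Caro, arXiv:1606.06349; R. S. S. Vieira, J. Ramos-Caro and A. Saa, Phys. Rev. D **94**, 104016 (2016), arXiv:1610.02369.

[9] S. Baranzini, V. L. Barutello, I. De Blasi and S. Terracini, arXiv:2507.08446; I. De Blasi, A. Takeuchi and S. Terracini, arXiv:2509.17132.

[10] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Chap. III.

[11] A. Katok, Publ. Math. IHÉS **51**, 137 (1980); A. Katok and L. Mendoza, Supplement to A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Sec. S.5.

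[12] K. Burns and H. Weiss, Commun. Math. Phys. **172**, 95 (1995).

[13] J. N. Mather, Ergodic Theory Dynam. Systems **2**, 397 (1982).

[14] J. Kennedy, S. Koçak and J. A. Yorke, Amer. Math. Monthly **108**, 411 (2001).

[15] C. C. Conley, SIAM J. Appl. Math. **16**, 732 (1968); R. McGehee, Ph.D. thesis, University of Wisconsin (1969). For a recent use of the alternative between coinciding branches and chaos, see L. Liu and P. A. S. Salomão, arXiv:2611.09034.

[16] P. J. Holmes and J. E. Marsden, Commun. Math. Phys. **82**, 523 (1982).
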